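\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dx}{\,\mathrm{d}}

\title{A Short Proof of Regularity for Minimizing Harmonic Maps\\
with Tangential Anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bronsard, Colinet and Stantejsky showed that a unit vector field on the ball of
$\R^3$ which minimizes the Dirichlet energy under a tangency condition is smooth
up to the boundary outside a finite set. We give a short proof that relies only
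on linear elliptic theory. It rests on one comparison map: boundary values of
small variance have an extension, compatible with tangency, whose energy is at
most $3/4$ of that of the homogeneous extension. The resulting differential
inequality gives both small energy regularity and the finiteness of the singular
set. We also give brief proofs of their two theorems on symmetry and on the
location of the defects.

\medskip\noindent
\textbf{Keywords:} Harmonic maps, boundary regularity, tangential anchoring,
epiperimetric inequality.\\
\textbf{MSC2020:} 58E20, 49N60, 35B65, 35B07.
\end{abstract}

\section{Introduction}

Let $\Omega\coloneqq B_1(0)\subset\R^3$, with outer unit normal $\nu$. A standard
model for a nematic droplet with planar anchoring is to minimize
\begin{equation}\label{def:dir}
  E(w)\coloneqq\frac12\int_\Omega|\nabla w|^2\dx x
\end{equation}
among the maps $w\in W^{1,2}(\Omega;\Sph)$ whose trace satisfies
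\begin{equation}\label{eq:tanbc}
  w\cdot\nu=0\qquad\text{on }\partial\Omega .
\end{equation}
We call a solution of this problem a \emph{minimizer}. The hairy ball theorem
forces minimizers to have singularities. The main theorem of
Bronsard--Colinet--Stantejsky \cite{BCS} says that there are only finitely many,
and our purpose is to prove it by elementary means.

The interior theory is due to Schoen--Uhlenbeck \cite{SU}. Partially constrained
boundary values were treated by Hardt--Lin \cite{HL} and Duzaar--Steffen
\cite{DS1,DS2}, and partial regularity under \eqref{eq:tanbc} by Scheven
\cite{Sch} and Day--Zarnescu \cite{DZ}. The proof in \cite{BCS} reflects the
equation across the sphere, obtains monotonicity from tangential inner
variations, and applies the $\varepsilon$-regularity theorem of \cite{DMP}. It
then adapts Luckhaus' lemma \cite{Luck} to get strong convergence of blow ups.
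More recently, Tai--Yu \cite{TY} proved finiteness in smooth domains bounded by a
topological sphere and classified the boundary tangent maps. They start from
\cite{Sch} and extend the constructions of \cite{SU} to the tangential setting.

The proof below uses none of these results. It has three steps.
\begin{enumerate}[label=(\roman*)]
\item We pull back the minimizer, as a vector field, by a M\"obius map from a
half-space. The constraint becomes $v_3=0$ on a plane, and $v$ almost minimizes
the ordinary Dirichlet energy. Comparison with the homogeneous extension, as in
\cite{SU}, now gives monotonicity without inner variations.
\item On a sphere where $v$ has small variance, we improve on the homogeneous
extension by a fixed factor, however large the energy is (Lemma~\ref{lem:ext}).
We project the harmonic extension to $\Sph$ and average over the center of
projection, a device of Hardt--Kinderlehrer--Lin \cite{HKL1,HKL2}. A constant
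center respects the constraint only if it lies in the equatorial plane, and the
average over that plane diverges logarithmically. We therefore let the height of
the center be proportional to the height of the point in the domain.
\item It follows that the scaled energy decays at a fixed rate through all scales
of small variance. Small energy implies small variance, which gives
$\varepsilon$-regularity. Small variance can also be read off from a \emph{weak}
limit, so the same inequality shows that singularities are isolated. We need
neither strong convergence of blow ups nor minimality of their limits.
\end{enumerate}
Deducing decay from a fixed gain over the cone goes back to Reifenberg
\cite{Rei}; see \cite{DLS} for Almgren's multiple valued functions and \cite{CP}
for harmonic maps. Lemma~\ref{lem:ext} is a relative of the extension lemma of
\cite{SU} and the hybrid inequality of \cite{HKL1}, which also turn small
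oscillation into small energy. The contribution of this article is the
construction in (ii) and its double use in (iii).

\subsection{Equivariance}

In cylindrical coordinates $(\rho,\theta,z)$ we write
$u=u_\rho\ee_\rho+u_\theta\ee_\theta+u_3\ee_3$. We call $u$ \emph{equivariant} if
$u(Rx)=Ru(x)$ for every rotation $R$ about the $\ee_3$-axis, that is, if the
three coefficients do not depend on $\theta$.

\subsection{Main Results}

\begin{theorem}\label{thm:reg}
For every minimizer $u$ there is a finite set $S\subset\overline\Omega$ such that
$u\in C^\infty(\overline\Omega\setminus S;\Sph)$.
\end{theorem}

The points of the smallest such set are the \emph{defects} of $u$. For
completeness we also prove the two companion theorems of \cite{BCS}.

\begin{theorem}\label{thm:sym}
Let $u$ be a minimizer.
\begin{enumerate}
\item If $\mathcal T\coloneqq\int_\Omega\rho^{-2}
(u_\rho\partial_\theta u_\theta-u_\theta\partial_\theta u_\rho)\dx x\ge0$, then
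$u$ is equivariant.
\item If $u_\theta=0$ on $\partial\Omega$, then $u$ is equivariant and
$u_\theta=0$ in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:poles}
The defects of a minimizer with $u_\theta=0$ are exactly the two poles
$\pm\ee_3$.
\end{theorem}

\begin{remark}[Scope]
We treat only the ball, as in \cite{BCS}. We do not address the conjecture made
there that the symmetry holds without extra hypotheses.
\end{remark}

\paragraph{Organization of the paper.}
Section~\ref{sec:reg} contains the whole proof of Theorem~\ref{thm:reg}.
Theorems~\ref{thm:sym} and~\ref{thm:poles} are deduced in Sections~\ref{sec:sym}
and~\ref{sec:poles}.

\section{Regularity}\label{sec:reg}

Fix a minimizer $u$. The variations $(u+t\psi)/|u+t\psi|$ give
\begin{equation}\label{eq:weak}
  \int_\Omega\nabla u:\nabla\psi=\int_\Omega|\nabla u|^2\,u\cdot\psi
\end{equation}
for every bounded $\psi\in W^{1,2}(\Omega;\R^3)$ satisfying \eqref{eq:tanbc}.

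Besides basic properties of Sobolev and harmonic functions, we use three textbook
facts, see \cite[Chapter~5]{GM} and \cite[Chapter~6]{GT}. Here $0<\gamma<1$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} (Morrey, Campanato.) If $\int_{B_r}|\nabla f|^2\le Cr^{1+2\gamma}$
for all small balls near a point of $\R^3$, then $f$ is $C^{0,\gamma}$ near that
point. The same holds if $\min_c\int_{B_r}|f-c|^2\le Cr^{3+2\gamma}$.
\item\label{L2} (Iteration.) Let $0<\beta<\alpha$ and let $\phi\ge0$ be
non-decreasing, with
$\phi(s)\le A((s/r)^\alpha+\delta)\phi(r)+Kr^\beta$ for $0<s\le r\le r_0$. If
$\delta\le\delta_0(A,\alpha,\beta)$, then
$\phi(s)\le C(A,\alpha,\beta)(r_0^{-\beta}\phi(r_0)+K)s^\beta$ for $s\le r_0$.
\item\label{L3} (Schauder.) Let $f\in W^{1,2}$ solve $-\Delta f=g$ weakly in a
half-ball, with zero Dirichlet or zero Neumann data on the flat face. If $g$ is
$C^{k,\gamma}$ up to the open face, then $f$ is $C^{k+2,\gamma}$ up to it.
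\end{enumerate}

\subsection{Flattening and Reflection}

Let $P\coloneqq\{y_3=0\}$ and $U\coloneqq B_2(0)$, and write
$G^+\coloneqq G\cap\{y_3>0\}$ for $G\subset\R^3$. For $y_3\ge0$ set
\[
  \xi\coloneqq y+\ee_3,\qquad \lambda\coloneqq\frac{2}{|\xi|^2},\qquad
  \Phi(y)\coloneqq\lambda\xi-\ee_3,\qquad Q\coloneqq I_3-\lambda\xi\xi^T .
\]
The matrix $Q$ is symmetric and orthogonal, and
\[
  \nabla\Phi=\lambda Q,\qquad |\Phi|^2=1-2\lambda y_3,\qquad
  \Phi_3=\tfrac{\lambda}{2}(1-|y|^2),\qquad Q\ee_3=-\Phi\ \text{ on }P .
\]
Thus the inversion $\Phi$ maps $\{y_3\ge0\}$ diffeomorphically onto
$\overline\Omega\setminus\{-\ee_3\}$, and $\overline{B_1(0)^+}$ onto
$\overline\Omega\cap\{x_3\ge0\}$. Define the unit vector field
$v\coloneqq Q\,(u\circ\Phi)$. Condition \eqref{eq:tanbc} is equivalent to $v_3=0$
on $P$, and
\begin{equation}\label{eq:cov}
  \int_{\Phi(G)}|\nabla u|^2=\int_G\lambda\,|\nabla(Qv)|^2
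  \qquad\text{for open }G\subset U^+ .
\end{equation}

Let $\sigma\coloneqq\operatorname{diag}(1,1,-1)$. A map $w$ is \emph{symmetric}
if $w(\sigma y)=\sigma w(y)$. The third component of a symmetric $W^{1,2}$ map
has zero trace on $P$. Conversely, since $v_3=0$ on $P$, the symmetric extension
of $v$ lies in $W^{1,2}_{\rm loc}(\R^3;\Sph)$. We still call it $v$.

A ball $B_r(a)\subset U$ is \emph{admissible} if it is centered on $P$ or
disjoint from $P$.

\begin{lemma}[Almost minimality]\label{lem:almost}
There is $\Lambda>0$ with the following property. Let $B_r(a)$ be admissible, and
let $w\in W^{1,2}(B_r(a);\Sph)$ agree with $v$ on $\partial B_r(a)$. If $a\in P$,
assume that $w$ is symmetric. Then
\[
  (1-\Lambda r)\int_{B_r(a)}|\nabla v|^2\le\int_{B_r(a)}|\nabla w|^2+\Lambda r^2 .
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $a_3\ge0$. Let $G\coloneqq B_r(a)^+$. Replacing $u$ by
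$(Qw)\circ\Phi^{-1}$ in $\Phi(G)$ preserves \eqref{eq:tanbc}, so \eqref{eq:cov}
gives $\int_G\lambda|\nabla(Qv)|^2\le\int_G\lambda|\nabla(Qw)|^2$. We have
$\sup_G\lambda\le(1+Cr)\inf_G\lambda$ and
$\bigl||\nabla(Qw)|-|\nabla w|\bigr|\le C$, and likewise for $v$. Hence
\[
  \|\nabla v\|_{L^2(G)}\le(1+Cr)\|\nabla w\|_{L^2(G)}+Cr^{3/2}.
\]
By symmetry, the same holds on $B_r(a)$. Squaring and using
$2r^{3/2}t\le rt^2+r^2$, we get
$\|\nabla v\|^2\le(1+\Lambda r)\|\nabla w\|^2+\Lambda r^2$. Now divide by
$1+\Lambda r$.
\end{proof}

\subsection{An Extension Lemma}

Let $B$ be the unit ball. For $g\in W^{1,2}(\Sph;\Sph)$, the homogeneous
extension $g(y/|y|)$ has Dirichlet integral $\int_{\Sph}|\nabla g|^2$ over $B$.
We improve on this when the variance $1-|\bar g|^2$ is small, where $\bar g$ is
the mean of $g$.

\begin{lemma}\label{lem:ext}
There is $\eta>0$ such that every $g\in W^{1,2}(\Sph;\Sph)$ with
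$|\bar g|>1-\eta$ is the trace of a map $w\in W^{1,2}(B;\Sph)$ with
\[
  \int_B|\nabla w|^2\le\frac34\int_{\Sph}|\nabla g|^2 .
\]
If $g$ is symmetric, so is $w$.
\end{lemma}

\begin{proof}
\textit{Step 1: The harmonic extension.}
Expand $g=\sum_\ell g_\ell$ in spherical harmonics, so that
$T\coloneqq\int_{\Sph}|\nabla g|^2=\sum\ell(\ell+1)\|g_\ell\|_2^2$. The harmonic
extension $h=\sum r^\ell g_\ell$ satisfies
$\int_{\partial B_r}|\nabla h|^2=\sum\ell(2\ell+1)r^{2\ell}\|g_\ell\|_2^2$. With
$H\coloneqq(h-\bar g,\nabla h)$ it follows that
\[
  \int_B|\nabla h|^2=\sum\ell\,\|g_\ell\|_2^2\le\frac T2,\qquad
  \int_{\partial B_r}|H|^2\le3T\quad(0<r<1).
\]
Since $H$ is harmonic, the mean value inequality on $B_{1-|y|}(y)$ and the second
bound give $|H(y)|^2\le CT(1-|y|)^{-2}$. Therefore
\begin{equation}\label{eq:higher}
  \int_B|H|^{5/2}\le CT^{5/4}\int_0^1(1-r)^{-1/2}\dx r\le CT^{5/4}.
\end{equation}
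Let $Z\coloneqq\{|h|<\frac56\}$ and $\eta\le\frac1{12}$. On $Z$ we have
$|H|\ge|h-\bar g|\ge\frac1{12}$, and so
\begin{equation}\label{eq:Z}
  |Z|\le C\int_B|h-\bar g|^2\le C\int_{\Sph}|g-\bar g|^2
  \le C(1-|\bar g|^2)\le C\eta .
\end{equation}

\textit{Step 2: Avoiding the origin.}
Let $\beta\coloneqq(\frac56-|h|)_+$. For $p\in B$ define
\[
  h_p(y)\coloneqq h(y)+\beta(y)\,(p_1,\,p_2,\,p_3y_3).
\]
This map has trace $g$, equals $h$ outside $Z$, and is symmetric if $g$ is. On
$Z$ it satisfies $|\nabla h_p|\le2|\nabla h|+1\le C|H|$. We claim that
\begin{equation}\label{eq:avg}
  \int_B\frac{\dx p}{|h_p(y)|^2}\le C|y_3|^{-1/10}
  \qquad\text{for }y\in B\setminus P .
\end{equation}
If $|h(y)|\ge\frac12$, this is clear because $|h_p(y)|\ge\frac16$. Otherwise
$\beta(y)\ge\frac13$. Denoting the first two components of a vector by a prime,
we bound the integral by
\[
  \int_{|p'|<1}\frac{\dx p'}{|h'+\beta p'|^{19/10}}
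  \int_{-1}^1\frac{\dx p_3}{|h_3+\beta y_3p_3|^{1/10}}
  \le C\beta^{-19/10}(\beta|y_3|)^{-1/10},
\]
which proves \eqref{eq:avg}. By Fubini's theorem, H\"older's inequality and
\eqref{eq:higher}, some $p\in B$ satisfies
\[
  \int_Z\frac{|H|^2}{|h_p|^2}\le C\int_Z|H|^2|y_3|^{-1/10}
  \le CT\Bigl(\int_Z|y_3|^{-1/2}\Bigr)^{1/5}\le C\eta^{1/10}\,T .
\]
For the last inequality, split $Z$ at $|y_3|=\eta$ and use \eqref{eq:Z}.

\textit{Step 3: Projection.}
For this $p$ we have $h_p\ne0$ almost everywhere, and
\[
  \int_B\frac{|\nabla h_p|^2}{|h_p|^2}
  \le\frac{36}{25}\int_{B\setminus Z}|\nabla h|^2+C\int_Z\frac{|H|^2}{|h_p|^2}
  \le\Bigl(\frac{18}{25}+C\eta^{1/10}\Bigr)T\le\frac34T
\]
if $\eta$ is small. The maps $h_p/\max\{|h_p|,t\}$ have trace $g$ and gradient
bounded by $|\nabla h_p|/|h_p|$. As $t\to0$ they converge weakly in $W^{1,2}$ to
$w\coloneqq h_p/|h_p|$, which is the required map.
\end{proof}

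\subsection{Monotonicity and Partial Regularity}

For any ball $B_r(a)\subset U$, let $m(a,r)$ be the mean of $v$ over
$\partial B_r(a)$, and let
\[
  D(a,r)\coloneqq\frac1r\int_{B_r(a)}|\nabla v|^2,\qquad
  \Theta(a,r)\coloneqq e^{2\Lambda r}\bigl(1+D(a,r)\bigr)-1 .
\]
Then $\Theta>D\ge0$, and $\Theta$ is continuous in $a$ and locally absolutely
continuous in $r$. Since $r\Theta(a,r)$ increases with the ball,
\begin{equation}\label{eq:incl}
  \Theta(b,s)\le\frac rs\,\Theta(a,r)\qquad\text{if }B_s(b)\subset B_r(a).
\end{equation}

\begin{proposition}[Monotonicity and decay]\label{prop:mono}
Let $B_R(a)$ be admissible. For almost every $r\in(0,R)$,
\begin{align}
  r\,\partial_r\Theta(a,r)&\ge\int_{\partial B_r(a)}|\partial_rv|^2,
  \label{eq:mono}\\
  r\,\partial_r\Theta(a,r)&\ge\tfrac13\,\Theta(a,r)
  \qquad\text{if }|m(a,r)|>1-\eta .\label{eq:decay}
\end{align}
\end{proposition}

\begin{proof}
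Split $\int_{\partial B_r(a)}|\nabla v|^2=T+N$ into its tangential and radial
parts, and put $\delta\coloneqq\Lambda r(1+D)$. Differentiation gives
\[
  e^{-2\Lambda r}\,r\,\partial_r\Theta=T+N-D+2\delta .
\]
Lemma~\ref{lem:almost}, applied to the homogeneous extension of
$v|_{\partial B_r(a)}$, gives $T\ge D-\delta$. This proves \eqref{eq:mono}. If
$|m|>1-\eta$, we use the rescaled extension of Lemma~\ref{lem:ext} instead and get
$T\ge\frac43(D-\delta)$. The right-hand side above is then at least
$\frac13(D+2\delta)$, and
$D+2\delta\ge D+1-e^{-2\Lambda r}=e^{-2\Lambda r}\Theta$.
\end{proof}

By the trace and Poincar\'e inequalities, the mean $\bar w$ over $\partial B_r$
of any $w\in W^{1,2}(B_r;\Sph)$ satisfies
$1-|\bar w|^2\le Cr^{-1}\int_{B_r}|\nabla w|^2$. So we can fix $\varepsilon>0$
such that
\begin{equation}\label{eq:eps}
  \frac1r\int_{B_r}|\nabla w|^2\le\varepsilon
  \quad\Longrightarrow\quad|\bar w|>1-\eta .
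\end{equation}
Define the relatively closed set
\[
  \Sigma\coloneqq\bigl\{a\in U:\ \Theta(a,r)\ge\varepsilon/4
  \ \text{ for all }0<r<2-|a|\bigr\}.
\]

\begin{proposition}\label{prop:holder}
The map $v$ belongs to $C^{0,1/6}_{\rm loc}(U\setminus\Sigma)$.
\end{proposition}

\begin{proof}
Suppose first that $B_R(c)$ is admissible and $\Theta(c,R)\le\varepsilon$. By
\eqref{eq:mono} and \eqref{eq:eps}, inequality \eqref{eq:decay} applies at almost
every smaller radius. Hence
\begin{equation}\label{eq:power}
  \Theta(c,s)\le(s/R)^{1/3}\,\Theta(c,R)\qquad\text{for }0<s\le R .
\end{equation}
Now let $a\in U\setminus\Sigma$. There is $r>0$ such that
$\Theta(b,r)<\varepsilon/4$ for all $b$ near $a$. By \ref{L1} it suffices to show,
for these $b$, that
\[
  \Theta(b,s)\le\varepsilon\,(4s/r)^{1/3}\qquad\text{for }0<s\le r/4 .
\]
Let $d\coloneqq|b_3|$. If $d\ge r/4$, use \eqref{eq:incl} and apply
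\eqref{eq:power} to $B_{r/4}(b)$. If $d<r/4$, let $c$ be the projection of $b$ on
$P$. Then $\Theta(c,r/2)\le\varepsilon/2$ by \eqref{eq:incl}, and for $s\ge d$ we
get $\Theta(b,s)\le2\Theta(c,2s)\le\varepsilon(4s/r)^{1/3}$. For $s<d$, use the
case $s=d$ and apply \eqref{eq:power} to $B_d(b)$.
\end{proof}

\subsection{Full Regularity}

\begin{proposition}\label{prop:discrete}
The set $\Sigma$ has no accumulation point in $U$.
\end{proposition}

\begin{proof}
Suppose that $a_k\in\Sigma\setminus\{a\}$ converge to $a\in U$. Let
$r_k\coloneqq|a_k-a|$. We may assume that $(a_k-a)/r_k\to b\in\Sph$. Small balls
centered at $a$ are admissible, so $\Theta(a,r)$ decreases to a finite limit
$\Theta_0$ as $r\searrow0$. The maps $v_k(y)\coloneqq v(a+r_ky)$ are thus bounded
in $W^{1,2}(B_2(0))$, and \eqref{eq:mono} gives
\[
  \int_{B_2(0)}|\partial_rv_k|^2\le2\bigl(\Theta(a,2r_k)-\Theta_0\bigr)\to0 .
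\]
Along a subsequence, $v_k$ therefore converges weakly to a map
$v_\infty(y)=g(y/|y|)$ with $g\in W^{1,2}(\Sph;\Sph)$. Homogeneity gives
\[
  \frac1t\int_{B_t(b)}|\nabla v_\infty|^2
  \le2\int_{\Sph\cap B_{2t}(b)}|\nabla g|^2\le\varepsilon
  \qquad\text{for }0<t\le s_0,
\]
if $s_0\in(0,\frac12)$ is small. If $b_3\ne0$ we also require $s_0\le|b_3|$. With
$c_k\coloneqq a+r_kb$, the ball $B_{r_ks_0}(c_k)$ is then admissible for large
$k$: it is centered on $P$ if $a_3=b_3=0$, and disjoint from $P$ otherwise.

The mean over $\partial B_t(b)$ is continuous under weak $W^{1,2}$ convergence.
So \eqref{eq:eps}, applied to $v_\infty$, shows that for each $t\le s_0$ we have
$|m(c_k,r_kt)|>1-\eta$ when $k$ is large. Fix $s\in(0,s_0)$. By
Proposition~\ref{prop:mono} and dominated convergence,
\[
  \log\frac{\Theta(c_k,r_ks_0)}{\Theta(c_k,r_ks)}
  \ge\frac13\int_s^{s_0}\mathbf 1_{\{|m(c_k,r_kt)|>1-\eta\}}\frac{\dx t}{t}
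  \ \longrightarrow\ \frac13\log\frac{s_0}{s}.
\]
On the other hand $|a_k-c_k|=o(r_k)$, so for large $k$ inequality
\eqref{eq:incl} gives
\[
  \Theta(c_k,r_ks_0)\le\frac2{s_0}\Theta(a,2r_k),\qquad
  \Theta(c_k,r_ks)\ge\frac12\Theta(a_k,r_ks/2)\ge\frac\varepsilon8 .
\]
Hence $(s_0/s)^{1/3}\le16\Theta_0/(\varepsilon s_0)$, which is false for small
$s$.
\end{proof}

The step from H\"older continuity to smoothness is the usual Campanato argument.
We include it in order to check the boundary conditions.

\begin{lemma}\label{lem:smooth}
The restriction of $v$ to $(U\setminus\Sigma)\cap\{y_3\ge0\}$ is smooth up to $P$.
\end{lemma}

\begin{proof}
Let $\varphi\in W_0^{1,2}(U;\R^3)$ be bounded, with $\varphi_3=0$ on $P$. Take
$\psi\circ\Phi=\lambda^{-1}Q\varphi$ in \eqref{eq:weak} and change variables. The
terms containing derivatives of $\varphi$ are
$\sum_i(\partial_iv+Q(\partial_iQ)v)\cdot\partial_i\varphi$. We integrate the
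second summand by parts. There is no boundary term, because
$Q\partial_3Q=\lambda(\xi\ee_3^T-\ee_3\xi^T)$ and $v_3=\varphi_3=0$ on $P$. Thus
\begin{equation}\label{eq:pde}
  \int_{U^+}\nabla v:\nabla\varphi=\int_{U^+}f\cdot\varphi,\qquad
  f=F(y,v,\nabla v),\qquad|f|\le C(1+|\nabla v|^2),
\end{equation}
with $F$ smooth. In other words, $-\Delta v=f$ in $U^+$, with zero Neumann data
for $v_1,v_2$ and zero Dirichlet data for $v_3$ on $P$. Extend $f$ symmetrically.
For an arbitrary bounded $\varphi\in W^{1,2}_0(U;\R^3)$, testing \eqref{eq:pde}
with $\varphi(y)+\sigma\varphi(\sigma y)$ gives
$\int_U\nabla v:\nabla\varphi=\int_Uf\cdot\varphi$.

Consider small balls $B_r$ near a point of $U\setminus\Sigma$, and set
\[
  I(r)\coloneqq\int_{B_r}(1+|\nabla v|^2),\qquad
  J(r)\coloneqq\min_{M\in\R^{3\times3}}\int_{B_r}|\nabla v-M|^2 .
\]
Let $h$ be harmonic in $B_r$ with $h=v$ on $\partial B_r$.
Proposition~\ref{prop:holder} and the maximum principle give
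$|v-h|\le Cr^{1/6}$. Testing with $v-h$, we find
$\int_{B_r}|\nabla(v-h)|^2\le Cr^{1/6}I(r)$. The interior estimates for
$\nabla h$ then yield, for concentric balls of radii $s\le r$,
\[
  I(s)\le C\bigl((s/r)^3+r^{1/6}\bigr)I(r),\qquad
  J(s)\le C(s/r)^5J(r)+Cr^{1/6}I(r).
\]
By \ref{L2} we get first $I(r)\le Cr^{3-1/12}$ and then $J(r)\le Cr^{3+1/12}$,
locally uniformly in the center. By \ref{L1},
$v\in C^{1,\gamma}_{\rm loc}(U\setminus\Sigma)$ with $\gamma=1/24$.

Finally, suppose that $v$ is locally $C^{k,\gamma}$ on
$(U\setminus\Sigma)\cap\{y_3\ge0\}$ for some $k\ge1$. Then $f$ is locally
$C^{k-1,\gamma}$ there. Applying \ref{L3} and its interior version to each
component shows that $v$ is locally $C^{k+1,\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
By Proposition~\ref{prop:discrete}, the set $\Sigma\cap\overline{B_1(0)}$ is
finite. By Lemma~\ref{lem:smooth}, $u=(Qv)\circ\Phi^{-1}$ is smooth up to the
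boundary near all but finitely many points of $\overline\Omega\cap\{x_3\ge0\}$.
The same statement for the minimizer $x\mapsto u(-x)$ covers the other half of
the ball.
\end{proof}

\section{Symmetry and Equivariance}\label{sec:sym}

For the first part of Theorem~\ref{thm:sym}, we replace the iterated reflections
of \cite{BCS} by one average over meridians. The second part follows from
uniqueness for boundary values in a hemisphere. This principle is due to
Sandier--Shafrir \cite{SS}, and we prove the case we need by the factorization
used in \cite{INSZ}.

\begin{lemma}\label{lem:pos}
Let $u$ be a minimizer with $u_\theta=0$ on $\partial\Omega$. After possibly
replacing $u$ by $-u$, we have $u=\rho\ee_3-z\ee_\rho$ on $\partial\Omega$, and
$u_3$ has a positive lower bound on each compact subset of $\Omega$.
\end{lemma}

\begin{proof}
On $\partial\Omega$ we have $u=\pm(\rho\ee_3-z\ee_\rho)$. The sign is constant by
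Theorem~\ref{thm:reg}, since a sphere minus a finite set is connected. We take it
to be $+$. Then $(u_1,u_2,|u_3|)$ has the same trace and energy as $u$, so it is a
minimizer. By \eqref{eq:weak}, $|u_3|$ is superharmonic. It is not identically
zero, so it has positive lower bounds on compact sets. Hence $u_3$ has a constant
sign on the connected set $\Omega\setminus S$, and the trace shows that this sign
is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
\textit{Part 1.} With $V\coloneqq(u_\rho,u_\theta,u_3)$ we have
\[
  |\nabla u|^2=|\partial_\rho V|^2+|\partial_zV|^2
  +\frac{u_\rho^2+u_\theta^2}{\rho^2}+\frac{|\partial_\theta V|^2}{\rho^2}
  +\frac{2(u_\rho\partial_\theta u_\theta-u_\theta\partial_\theta u_\rho)}{\rho^2}.
\]
The last term is at most $|\nabla u|^2$ and $\mathcal T\ge0$, so every term is
integrable. Let $u^\tau$ be the equivariant map with coefficients
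$V(\rho,\tau,z)$. By Fubini's theorem,
\[
  E(u)=\frac1{2\pi}\int_0^{2\pi}E(u^\tau)\dx\tau
  +\frac12\int_\Omega\frac{|\partial_\theta V|^2}{\rho^2}+\mathcal T .
\]
For almost every $\tau$, the map $u^\tau$ is smooth off the axis, has finite
energy and is tangential. A line is removable for $W^{1,2}$, so $u^\tau$ is a
competitor and $E(u^\tau)\ge E(u)$. Therefore $\partial_\theta V=0$.

\textit{Part 2.} Normalize $u$ as in Lemma~\ref{lem:pos}. For
$\zeta\in C_c^\infty(\Omega;\R^3)$, the choice $\psi=|\zeta|^2u_3^{-1}\ee_3$ in
\eqref{eq:weak} gives
\begin{equation}\label{eq:hardy}
  \int_\Omega|\nabla\zeta|^2=\int_\Omega|\nabla u|^2|\zeta|^2
  +\int_\Omega u_3^2\,|\nabla(\zeta/u_3)|^2 .
\end{equation}
Both terms on the right are non-negative, so \eqref{eq:hardy} extends by density
to $\zeta\in W_0^{1,2}$. Let $R\in O(3)$ fix $\ee_3$. The map
$\tilde u(x)\coloneqq R^Tu(Rx)$ has the same trace and energy as $u$. Put
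$\zeta\coloneqq\tilde u-u$, so that $2u\cdot\zeta=-|\zeta|^2$. By \eqref{eq:weak}
and \eqref{eq:hardy},
\[
  0=\int_\Omega\bigl(|\nabla\zeta|^2+2\nabla u:\nabla\zeta\bigr)
  =\int_\Omega\bigl(|\nabla\zeta|^2-|\nabla u|^2|\zeta|^2\bigr)
  =\int_\Omega u_3^2\,|\nabla(\zeta/u_3)|^2 .
\]
So $\zeta$ is $u_3$ times a constant vector, and its zero trace forces $\zeta=0$.
Thus $u(Rx)=Ru(x)$. Rotations give equivariance, and the reflection in the plane
through $x$ and the axis gives $u_\theta(x)=0$.
\end{proof}

\section{Location of the Defects}\label{sec:poles}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
Normalize $u$ as in Lemma~\ref{lem:pos}. Its trace is discontinuous at both poles,
so they are defects. The set of defects is finite and, by Theorem~\ref{thm:sym},
invariant under rotations about the axis. Hence there is no other defect on
$\partial\Omega$.

Let $x_0\in\Omega$, and let $\mu(r)$ be the mean of $u_3$ over
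$\partial B_r(x_0)$. Testing \eqref{eq:weak} with radial multiples of $\ee_3$ and
using Lemma~\ref{lem:pos}, we find $c>0$ such that
\[
  -4\pi r^2\mu'(r)=\int_{B_r(x_0)}|\nabla u|^2u_3\ge c\int_{B_r(x_0)}|\nabla u|^2
\]
for almost every small $r$. Since $\mu$ is bounded and $1/r$ is not integrable at
$0$,
\[
  \liminf_{r\to0}\frac1r\int_{B_r(x_0)}|\nabla u|^2=0 .
\]
Passing to $x\mapsto u(-x)$ if necessary, we may assume that $x_0=\Phi(a)$ with
$a\in U^+$. By \eqref{eq:cov} and $\lambda\le2$, we have
$\Theta(a,r)\le Cr^{-1}\int_{B_{2r}(x_0)}|\nabla u|^2+Cr$ for small $r$. Thus
$a\notin\Sigma$, and $u$ is smooth near $x_0$ by Lemma~\ref{lem:smooth}.
\end{proof}

\end{document}
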